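# Predissociation dynamics from one resolvent identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Briet–Martinez theorem on the survival amplitude in molecular predissociation. One algebraic identity shows that the relevant resolvent matrix is exponentially close to that of a self-adjoint operator. The conclusions then follow from the min–max principle and Cauchy's formula, with an exponentially small remainder in place of the original polynomial one. Two assertions of the original statement are false as printed. We give counterexamples and prove corrected versions.

## 1. Setting and result

### Hypotheses

We use the hypotheses of [BM], whose equation numbers we quote from the arXiv version. On $L^2(\mathbb R^n)^2$ let
$$H=\begin{pmatrix}P_1&hW\\ hW^*&P_2\end{pmatrix},\qquad P_j=-h^2\Delta+V_j,\qquad W=w(x,hD).$$

- The $V_j$ are real and smooth, and extend to bounded holomorphic functions near the sector $\mathcal S=\{|\Re x|\ge R_0,\ |\Im x|\le\delta|\Re x|\}$.
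- $\liminf_{|x|\to\infty}V_1>0$, $V_2\to-\Gamma<0$ in $\mathcal S$, and $V_2>0$ on the *well* $\{V_1\le0\}$.
- The symbol $w$ satisfies Assumption 3 of [BM]. In particular, all its derivatives are $O(\langle\xi\rangle)$ on $(\mathbb R^n\cup\mathcal S)\times\{|\Im\xi|\le\delta\}$, and it is holomorphic in $\xi$ and in $x\in\mathcal S$.
- **[NT]** The energy $0$ is non-trapping for $p=\xi^2+V_2$. This includes the virial condition **[V]**: $2V_2+x\cdot\nabla V_2<0$ on the *sea* $\{V_2\le0\}$.

Resonances are defined as in [BM, §3] and [Hu1]. Let $f$ be a smooth vector field that vanishes for $|x|\le R_0$ and equals $x$ for large $|x|$. For small real $s$ put
$$U_sv=\det(1+s\,df)^{1/2}\,v(x+sf(x)),\qquad X_s=U_sXU_s^{-1}.$$
As in [BM], we take the facts underlying the definition as given.

- The entries $P_{j,s},W_s,(W^*)_s$ extend holomorphically to small complex $s$, uniformly bounded from the semiclassical Sobolev space $H_h^2$ to $L^2$. Write $X^\theta=X_{i\theta}$.
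- For some $\varepsilon>0$ and all small $\theta>0$, $z-H^\theta$ is Fredholm of index zero in $\{|\Re z|<\varepsilon,\ \Im z>-\varepsilon\theta\}$. The eigenvalues there are the resonances. They lie in $\Im z\le0$ and, with their multiplicities, do not depend on $\theta$ or $f$.
- For analytic vectors, $\langle(z-H^\theta)^{-1}U_{i\theta}\varphi,U_{-i\theta}\varphi'\rangle$ continues $\langle(z-H)^{-1}\varphi,\varphi'\rangle$ from $\Im z>0$.

Let $\varepsilon_0>0$ be small. Let $I=I(h)\subset(-\varepsilon_0,\varepsilon_0)$ be a closed interval, and let $0<a=a(h)\le\varepsilon_0$ satisfy
$$h^2/a\to0,\qquad \sigma(P_1)\cap(I+[-3a,3a])\subset I .$$
Let $\lambda_1,\dots,\lambda_m$ be the eigenvalues of $P_1$ in $I$, with orthonormal eigenfunctions $u_j$. Weyl's bound gives $m=O(h^{-n})$. Put
$$J=I+[-a,a],\qquad \phi_j=(u_j,0),\qquad \Lambda=\operatorname{diag}(\lambda_j).$$
Let $F(z)$ be the continuation of the matrix $\big(\langle(z-H)^{-1}\phi_k,\phi_j\rangle\big)_{j,k}$. For $\varphi=\sum\alpha_j\phi_j$ put $F_\varphi=\langle F\alpha,\alpha\rangle$.

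Finally, let $g$ be supported in $I+(-2a,2a)$, with $g=1$ on $J$ and $\|g^{(k)}\|_\infty=O(a^{-k})$ for $0\le k\le\nu$.

### Previous work

The best previous result I know is [BM, Theorem 4.1]. It expands $\langle e^{-itH}g(H)\varphi,\varphi\rangle$ in resonances, with remainder
$$O\Big(\frac{h^2}{a}\min_{0\le k\le\nu}[(1+t)a]^{-k}\Big)\|\varphi\|^2.\tag{1}$$
Its proof uses two Grushin problems, estimates for non-self-adjoint reduced resolvents, and an analytic diagonalization. The case [NT] is only outlined, using the spaces of Helffer and Sjöstrand [HS]. I know of no other proof. The sequel [BM2] treats a different situation, a level crossing in dimension one.

The proof in [BM] chooses $f=x$ near the sea, in (6.1). This presupposes a condition that its statement omits:

**(A)** The sea lies in the region of analyticity $\{|x|>R_0\}$.

We prove the theorem both with and without (A).

### The theorem

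**Theorem.** *Let $\theta$ be a sufficiently small positive constant if (A) holds, and let $\theta=h$ otherwise. Put $d=\varepsilon_0\theta$. There is $c>0$ such that the following hold uniformly for small $h$, $t\ge0$ and $\varphi=\sum\alpha_j\phi_j$.*

**(i)** *$H$ has exactly $m$ resonances $\rho_1,\dots,\rho_m$ in $J-i[0,d]$, counted with multiplicity. They satisfy $\rho_j=\lambda_j+O(h^2)$ and $\Im\rho_j=O(e^{-c/h})$.*

**(ii)** *With the sum taken over the distinct $\rho_j$,*
$$\langle e^{-itH}g(H)\varphi,\varphi\rangle=\sum_\rho\operatorname{Res}_{z=\rho}\big(e^{-itz}F_\varphi(z)\big)+O\big(e^{-c/h}(1+t)^{-\nu}\big)\|\varphi\|^2 .$$
*A simple pole $\rho_j$ contributes $e^{-it\rho_j}b_j$, where $b_j:=\operatorname{Res}_{\rho_j}F_\varphi$.*

**(iii)** *There is a holomorphic $m\times m$ matrix $M(z)=O(h^2)$ on $J+i[-\varepsilon_0,\varepsilon_0]$ such that $(z-\Lambda+M(z))^{-1}$ has the same principal part as $F$ at each $\rho_j$. In particular,*
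$$b_j=\operatorname{Res}_{\rho_j}\langle(z-\Lambda+M(z))^{-1}\alpha,\alpha\rangle .$$

**(iv)** *Suppose that $\tilde a=\min_{j\ne k}|\lambda_j-\lambda_k|$ satisfies $h^2/\tilde a\to0$, with $\tilde a=\infty$ if $m=1$. Then the poles are simple, and*
$$b_j=|\alpha_j|^2+O\Big(h^2+\frac{h^4}{a^2}+\frac{h^4}{\tilde a^2}\Big)\|\varphi\|^2+O\Big(\frac{h^2}{\tilde a}\Big)|\alpha_j|\,\|\varphi-\alpha_j\phi_j\| .$$

The remainder in (ii) is stronger than (1). In [BM] the sum is written as if all poles were simple; (ii) is the form given by the residue theorem in general. The statement departs from [BM] in two further places, and Appendix B shows that both changes are forced.

- [BM, (4.9)] claims the error $O(h^2+h^4/(a\tilde a))\|\varphi\|^2$ in (iv). This is false: the order $h^2/\tilde a$ is attained.
- [BM] states (i) with a fixed depth $d$ without assuming (A). This is false, even under [V].

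### Method and credit

The proof occupies Sections 2 and 3. It uses no Grushin problem, reduced resolvent or analytic diagonalization. Its tools are the basic semiclassical calculus [Zw] and textbook spectral theory and complex analysis. Appendix A is needed only to obtain a fixed depth when (A) holds and [V] fails. It replaces the appeal to [HS].

Filling the well or the sea is a classical idea [HS, CDKS, Kl], applied to scalar propagators in [NSZ]. Our operator $K$ also appears in [BM, §3]. Adding the resolvents of separated perturbations is familiar from the theory of distant perturbations; see for example [Bo]. The contour in (ii) comes from [Hu2, CGH, BM], and the conjugation by an escape function follows [HS, Ma]. What is new is the reduction of the whole theorem to identity (2), the resulting remainder bound, and the two corrections.

## 2. The identity

Call a quantity *negligible*, written $\approx0$, if it is $O(e^{-c/h})$ for some $c>0$ independent of the small parameter $\theta$. Factors $m$, $1/a$ and $1/h$ do not affect this.

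We use the two-constants theorem in the following form.

**(T)** Suppose a holomorphic Banach-valued function is $O(e^{C/h})$ on a fixed complex neighbourhood of a compact real set, and negligible at the real points of that neighbourhood. Then it is negligible on a smaller fixed neighbourhood.

In several variables, (T) follows by restriction to complexified real lines.

Choose a bounded open neighbourhood $\mathcal O$ of the well with $V_2>0$ on $\overline{\mathcal O}$. Take $f=0$ on $\mathcal O$ and, under (A), $f=x$ near the sea. Choose a real $\eta\in C_c^\infty(\mathcal O)$ and a smooth $\tilde V_2$, equal to $V_2$ on $\mathcal O$ and constant near infinity, such that
$$V_1+\eta\ge c_0,\qquad \tilde V_2\ge c_0,\qquad c_0>0.$$
We take $\varepsilon_0\ll c_0$.

Let $K$ be the self-adjoint operator obtained from $H$ by replacing $P_2$ with $\tilde P_2=-h^2\Delta+\tilde V_2$. Put
$$A=\operatorname{diag}(\eta,0),\qquad B=H^\theta-K,\qquad N=H^\theta+A,\qquad E=K+A .$$
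Thus $K$ has no sea, $N$ has no well, and $E$ has neither. Write $R_X=(z-X)^{-1}$, where $z$ ranges over
$$D=\{|\Re z|<4\varepsilon_0,\ |\Im z|<2d\}.$$
By ellipticity, $R_E=O(1):L^2\to H_h^2$.

We have $z-H^\theta=(z-K)-B=(z-N)+A=(z-E)+A-B$. Also $R_K-R_E=-R_EAR_K$ and $R_N-R_E=R_EBR_N$. Hence, wherever $R_K$ and $R_N$ exist,
$$\boxed{(z-H^\theta)(R_K+R_N-R_E)=1+(BR_EA)R_K+(AR_EB)R_N.}\tag{2}$$
Both error terms cross the barrier between $A$ and $B$. The next two lemmas show that they are negligible.

**Lemma 1.** *For $\chi\in C_c^\infty(\mathcal O)$, the operators $BR_E\chi:L^2\to L^2$ and $\chi R_EB:H^2_h\to L^2$ are negligible. The vectors $U_s\phi_j$ extend holomorphically to small $s$, and $U_{\pm i\theta}\phi_j\approx\phi_j$, $BR_E\phi_j\approx0$.*

*Proof.* We use the Combes–Thomas argument. Let $\psi\in C_c^\infty$ be real and $\tau$ small. A shift of the $\xi$-contour shows that $e^{\tau\psi/h}We^{-\tau\psi/h}$ has amplitude
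$$w\Big(x,\ \xi+i\tau\int_0^1\nabla\psi(y+t(x-y))\,dt\Big).$$
It is therefore $O(1):H^1_h\to L^2$, and the same holds for $W^*$. So conjugation changes $E$ by $O(|\tau|+h):H_h^2\to L^2$, and the conjugate of $R_E$ is still $O(1):L^2\to H^2_h$.

Given two cutoffs with disjoint supports, one of them compact, take $\psi=1$ on the compact support and $\psi=0$ on the other. It follows that $W$, $W^*$ and $R_E$ are negligible between such cutoffs.

Let $\chi'\in C_c^\infty(\mathcal O)$ equal $1$ near $\operatorname{supp}\chi$. For real $s$,
$$(W_s-W)\chi=(U_s-1)(1-\chi')W\chi\approx0,$$
$$\chi(W_s-W)=\chi W(1-\chi')(U_s^{-1}-1)\approx0 .$$
By (T) these bounds persist at $s=i\theta$, and likewise for $W^*$. The diagonal entries of $B$ are differential operators vanishing on $\mathcal O$. Thus $B\chi\approx0$ and $\chi B\approx0$ for every $\chi\in C_c^\infty(\mathcal O)$. Inserting $1=\chi'+(1-\chi')$ between $B$ and $R_E$ proves the first claim.

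Next, $u_j=(P_1+\eta-\lambda_j)^{-1}\eta u_j$. The same conjugation gives $u_j\approx\chi u_j$ in $H_h^2$ when $\chi=1$ near $\operatorname{supp}\eta$. Hence $BR_E\phi_j\approx0$. Finally,
$$U_su_j=(P_{1,s}+\eta-\lambda_j)^{-1}\eta u_j=u_j-(P_{1,s}+\eta-\lambda_j)^{-1}(P_{1,s}-P_1)u_j .$$
This is holomorphic for small $s$. The last term is negligible because $P_{1,s}-P_1$ vanishes on $\mathcal O$. ∎

**Lemma 2.** *$R_N$ exists on $D$, and $\|R_N\|_{L^2\to H^2_h}\le C\theta^{-1}e^{C\theta/h}$ with $C$ independent of $\theta$.*

*Proof.* We first find a real $G\in C_c^\infty(\mathbb R^{2n})$ and $c>0$ such that
$$q:=\{p,\ f\cdot\xi+G\}\ge c\quad\text{on }\{|p|\le c\}.\tag{3}$$
Here $\{p,\cdot\}$ is differentiation along the Hamiltonian flow $\Phi_t$. By Cauchy's estimates, $\{p,x\cdot\xi\}=2(p+\Gamma)+o(1)$ as $|x|\to\infty$. So it suffices to get $q>0$ on $\{p=0\}$. Under (A) and [V], take $G=0$.

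In general, choose $0\le\ell\in C_c^\infty$, supported where $|p|$ is small, with $\{p,f\cdot\xi\}+\ell\ge\Gamma$ on $\{p=0\}$. Put
$$G=-\int_0^T(1-t/T)\,\ell\circ\Phi_t\,dt,\qquad\text{so that}\qquad\{p,G\}=\ell-\frac1T\int_0^T\ell\circ\Phi_t\,dt .$$
On $\{p=0\}$, the function $|x|^2$ is convex along trajectories outside a large ball, so a trajectory leaving that ball never returns. By [NT] and compactness, the time spent in the ball is uniformly bounded. The last average is therefore $O(1/T)$, and (3) holds for large $T$.

If $\theta=h$, let $Q$ be the Weyl quantization of $e^{-G}$. If (A) and [V] hold, let $Q=1$. The remaining case is treated in Appendix A. In both present cases $Q^{\pm1}=O(1)$ on $L^2$ and on $H_h^2$. Taylor expansion in $\theta$ and the commutator formula give
$$QP_2^\theta Q^{-1}=P_2-i\theta q^w+O(\theta^2):H_h^2\to L^2.\tag{4}$$
For small $\varepsilon_0$, (3) gives $q+C(p-\Re z)^2\ge C^{-1}\langle\xi\rangle^4$. By Gårding's inequality,
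$$\|v\|_{H_h^2}^2\le C_1\langle q^wv,v\rangle+C_2\|(P_2-\Re z)v\|^2 .$$
Put $y=(P_2-i\theta q^w-z)v$. Taking $\Im\langle y,v\rangle$, and using the triangle inequality, we get
$$\langle q^wv,v\rangle\le\theta^{-1}\|y\|\|v\|+2\varepsilon_0\|v\|^2,\qquad\|(P_2-\Re z)v\|\le\|y\|+C\theta\|v\|_{H_h^2}.$$
Hence $\|v\|_{H^2_h}\le C\theta^{-1}\|y\|$. The adjoint obeys the same estimate, so (4) gives $(P_2^\theta-z)^{-1}=O(1/\theta):L^2\to H_h^2$.

The first diagonal entry of $N-z$ is $P_1^\theta+\eta-z$, whose inverse is $O(1):L^2\to H_h^2$. Its Schur complement is $P_2^\theta-z+O(h^2)$. Since $h^2/\theta\to0$, we obtain $R_N=O(1/\theta)$. ∎

Let $\tilde F(z)=\big(\langle R_K\phi_k,\phi_j\rangle\big)_{j,k}$.

**Proposition 3.** *Let $\kappa=e^{-c_1/h}$ with $c_1>0$ small. If $z\in D$ and $\operatorname{dist}(z,\sigma(K))\ge\kappa$, then $z$ is not a resonance, and*
$$R_{H^\theta}\approx R_K+R_N-R_E,\qquad F\approx\tilde F.\tag{5}$$

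*Proof.* We have $\|R_K\|\le1/\kappa$. Take $c_1$ and $\theta$ small compared with the decay rate in Lemma 1. Then the error in (2) is negligible, even after multiplication by $R_K+R_N-R_E$. A Neumann series gives a right inverse, which is the inverse because the index is zero. This proves the first relation. The second follows from $U_{\pm i\theta}\phi_j\approx\phi_j$ and $(R_N-R_E)\phi_j=R_NBR_E\phi_j\approx0$. ∎

## 3. Proof of the theorem

### (i) The resonances

The inequality $2h|\langle v_2,W^*v_1\rangle|\le\frac{c_0}2\|v_2\|^2+Ch^2\|v_1\|_{H^1_h}^2$ gives
$$K\ge\big(P_1-Ch^2(P_1+C)\big)\oplus\tfrac{c_0}2 .$$
On vectors $(v_1,0)$, the quadratic form of $K$ is that of $P_1$. By min–max, below $c_0/4$ the ordered eigenvalues of $K$ and $P_1$ differ by $O(h^2)$. So $K$ has $m$ eigenvalues $\mu_j=\lambda_j+O(h^2)$, and the rest of its spectrum is at distance at least $3a-O(h^2)$ from $I$.

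Let $\mathcal U$ be the union of the discs $|z-\mu_j|<\kappa$. By Proposition 3, it contains all resonances in $J-i[0,d]$. Integrate (5) around a component of $\mathcal U$. Since $R_N-R_E$ is holomorphic, the Riesz projections of $H^\theta$ and $K$ differ negligibly, so they have the same rank. Each component has diameter at most $2m\kappa$. We can therefore label the resonances so that $\rho_j\approx\mu_j$, which proves (i).

### (ii) The expansion

Put $F_\varphi^\sharp(z)=\overline{F_\varphi(\bar z)}$. For $\Im z<0$ this equals $\langle(z-H)^{-1}\varphi,\varphi\rangle$. Let $\gamma$ be the interval $I+[-2a,2a]$, with $J$ replaced by the other three sides of the rectangle $J-i[0,d]$. Stone's formula and the residue theorem give the expansion in (ii), with remainder
$$r(t)=\frac1{2\pi i}\int_\gamma e^{-itz}g(\Re z)\,\big(F_\varphi^\sharp-F_\varphi\big)(z)\,dz .$$
Since $K$ is self-adjoint, $\tilde F(\bar z)^*=\tilde F(z)$. So (5) gives $F_\varphi^\sharp-F_\varphi=O(e^{-c/h})\|\varphi\|^2$ in the $h^2$-neighbourhood of $\gamma$. By Cauchy's estimates, its first $\nu$ derivatives on $\gamma$ obey the same bound with a smaller $c$.

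Write $e^{-itz}=(1+t)^{-\nu}(1+i\partial_z)^\nu e^{-itz}$ and integrate by parts. No boundary terms remain, because $g$ vanishes at the ends of $\gamma$ with its first $\nu-1$ derivatives and equals $1$ on $J$. Since $|e^{-itz}|\le1$ on $\gamma$, (ii) follows.

### (iii) The matrix $M$

The upper left block of $R_K$ is $(z-P_1-\Sigma(z))^{-1}$, where
$$\Sigma(z)=h^2W(z-\tilde P_2)^{-1}W^*=O(h^2):L^2\to L^2 .$$
Let $\mathcal B=J+i[-\varepsilon_0,\varepsilon_0]$. On $\partial\mathcal B$ we have $\|R_{P_1}\|\le1/a$, so a Neumann series gives
$$\tilde F=R_\Lambda(1+TR_\Lambda),\qquad T(z)=O(h^2).\tag{6}$$

Let $F_0$ and $\tilde F_0$ be the sums of the principal parts of $F$ and $\tilde F$ in $\mathcal U$. Then $\tilde F_1=\tilde F-\tilde F_0$ is holomorphic on $\mathcal B$. Define
$$\hat F=F_0+\tilde F_1,\qquad M=\hat F^{-1}-(z-\Lambda).$$
On $\partial\mathcal B$, the difference $\hat F-\tilde F=F_0-\tilde F_0$ is the Cauchy integral of $F-\tilde F$ over $\partial\mathcal U$, so it is negligible. Thus $\hat F$ also has the form (6), with $\|TR_\Lambda\|=o(1)$. Consequently, on $\partial\mathcal B$,
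$$M=-(1+TR_\Lambda)^{-1}T=O(h^2),$$
and $\det\hat F$ has winding number $-m$.

By the maximum principle, it remains to show that $\hat F^{-1}$ has no pole in $\mathcal B$. Let $Z$ be the restriction of $H^\theta$ to the $m$-dimensional spectral subspace found in (i). Then $F_0=X(z-Z)^{-1}Y$ with constant matrices $X,Y$. The holomorphic matrix
$$\begin{pmatrix}z-Z&-Y\\X&\tilde F_1(z)\end{pmatrix}$$
has determinant $\det(z-Z)\det\hat F$, of winding number $m-m=0$. So it is invertible throughout $\mathcal B$. The lower right block of its inverse is $\hat F^{-1}$, which proves (iii).

### (iv) The residues

The $\mu_j$ are now at least $\tilde a/2\gg\kappa$ apart, so each $\rho_j$ is simple. Let $\psi_j=(\psi',\psi'')$ be a normalized eigenvector of $K$ for $\mu_j$, with $\langle\psi',u_j\rangle\ge0$. Integrating $F\approx\tilde F$ around $\mu_j$ gives
$$b_j=|\langle\varphi,\psi_j\rangle|^2+O(e^{-c/h})\|\varphi\|^2.\tag{7}$$
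The eigenvalue equation reads
$$\psi''=h(\mu_j-\tilde P_2)^{-1}W^*\psi'=O(h),\qquad(\mu_j-P_1)\psi'=\Sigma(\mu_j)\psi'=O(h^2).\tag{8}$$
So the component of $\psi'$ in $\operatorname{span}\{u_k:k\ne j\}$ is $O(h^2/\tilde a)$, and its component orthogonal to all the $u_k$ is $O(h^2/a)$. By normalization,
$$\langle\varphi,\psi_j\rangle=\alpha_j\Big(1+O\Big(h^2+\frac{h^4}{a^2}+\frac{h^4}{\tilde a^2}\Big)\Big)+O\Big(\frac{h^2}{\tilde a}\Big)\|\varphi-\alpha_j\phi_j\| .$$
Inserting this in (7) proves (iv). ∎

## Appendix A. Lemma 2 for fixed $\theta$ without [V]

Assume (A). We replace $Q$ by a weight on the Bargmann transform and use Sjöstrand's method of good contours [Sj].

Let $\mathcal O'\subset\{|x|>R_0\}$ be an open neighbourhood of the sea on which $f=x$. Since the flow preserves $p$, we may assume that $S=\operatorname{supp}G$ lies in $\mathcal O'\times\mathbb R^n$. Let $S'$ be a compact neighbourhood of $S$ in that set.

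Identify $(x,\xi)$ with $\zeta=(x-i\xi)/\sqrt2$, and $(x',\xi')$ with $\omega$ in the same way. Put $d\mathfrak m=(2\pi h)^{-n}dx\,d\xi$ and
$$e_\zeta(y)=(\pi h)^{-n/4}e^{i(y-x/2)\cdot\xi/h-(y-x)^2/2h},\qquad \mathcal Tv(\zeta)=e^{|\zeta|^2/2h}\langle v,e_\zeta\rangle .$$
The function $\mathcal Tv$ is entire. So is the $2\times2$ matrix $\mathfrak n$ defined entrywise by $\mathfrak n(\zeta,\bar\omega)=\langle Ne_\omega,e_\zeta\rangle/\langle e_\omega,e_\zeta\rangle$. The formula $v=\int\langle v,e_\omega\rangle e_\omega\,d\mathfrak m$ gives
$$\mathcal TNv(\zeta)=\int e^{(\zeta-\omega)\cdot\tau/h}\,\mathfrak n(\zeta,\tau)\,\mathcal Tv(\omega)\,d\mathfrak m(\omega),\qquad\tau=\bar\omega.\tag{9}$$
Let $\mathfrak n_0$ be the principal symbol of $N$. It is diagonal, and analytic over $\mathcal O'$.

**Kernel bounds.** For a small $r_0>0$ independent of $\theta$, and uniformly for $\zeta\in S'$, we claim:

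1. $\mathfrak n(\zeta,\tau)=\mathfrak n_0(\zeta,\tau)+O(\sqrt h)$ for $|\tau-\bar\zeta|\le3r_0$, where $\mathfrak n_0$ is extended holomorphically from $\tau=\bar\zeta$.
2. $\langle Ne_\omega,e_\zeta\rangle$ and $\langle Ne_\zeta,e_\omega\rangle$ are negligible in $L^2(\{\omega:|\omega-\zeta|\ge r_0\})$.

First replace $i\theta$ by a small real $s$. By the cutoff estimates in the proof of Lemma 1, we may replace $U_s$ by the global dilation, with negligible error. The entries of $N$ become operators $\sigma(x,hD)$ or their adjoints. Here $\sigma$ is $\xi^2+V_j$ or $hw$, evaluated at $((1+s)x,\xi/(1+s))$. Up to a phase, which is $1$ when $\omega=\zeta$,
$$\langle\sigma(x,hD)e_\omega,e_\zeta\rangle=(\sqrt2\pi h)^{-n}\iint\sigma(y,\Xi)\,e^{[i(y-x')\cdot(\Xi-\xi)-(y-x)^2/2-(\Xi-\xi')^2/2]/h}\,dy\,d\Xi .$$

For $\omega=\zeta$, restrict $(y-x,\Xi-\xi)$ to a small fixed ball, with negligible error. The restricted integral extends holomorphically in $(x,\xi,s)$ and equals $\sigma+O(\sqrt h)$. The exact function $\mathfrak n$ is holomorphic in these variables and locally $O(e^{C/h})$. So (T) gives claim 1.

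For claim 2, if $|x-x'|\ge r_0$, shift $\Xi$ by a small imaginary vector in the direction $x-x'$. Otherwise $|\xi-\xi'|\ge r_0$ and $x\in\mathcal O'$, and we deform $y$ near $x$ in the imaginary direction $\xi'-\xi$. Near $(y,\Xi)=(x,\xi')$ the oscillatory factor is then exponentially small, and elsewhere the Gaussian is. So the integral is $O(e^{-c/h}\langle\xi'\rangle^2)$.

When one point lies in $S'$, integration by parts also gives rapid decay in the other point. The geometric mean of the two bounds gives claim 2 for real $s$, and (T) extends it to $s=i\theta$.

**The weighted estimate.** Let $\|\cdot\|_G$ be the norm of $L^2(e^{-(|\zeta|^2+2\theta G)/h}d\mathfrak m)$. For $k=0,2$, the norms $\|\langle\xi\rangle^k\mathcal Tv\|_G$ and $\|v\|_{H_h^k}$ agree up to a factor $Ce^{C\theta/h}$. Negligible terms absorb such factors when $\theta$ is small.

Put $\mathfrak n_G(\zeta)=\mathfrak n(\zeta,\bar\zeta+2\theta\partial_\zeta G)$ on $S'$, and $\mathfrak n_G=\mathfrak n_0$ elsewhere. We show that
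$$\|\mathcal TNv-\mathfrak n_G\mathcal Tv\|_G\le C\sqrt h\,\|\langle\xi\rangle^2\mathcal Tv\|_G.\tag{10}$$

For $\zeta\in S'$, the difference on the left is (9) with $\mathfrak n$ replaced by $\mathfrak n-\mathfrak n_G(\zeta)$. By claim 2 we may restrict to $|\omega-\zeta|\le r_0$. The integrand is holomorphic in $(\omega,\tau)$, so Stokes' theorem moves the contour to $\tau=\bar\omega+2\theta\partial_\zeta G(\zeta)$. By claim 1, the weighted boundary term is $O(h^{-n}e^{(C\theta-r_0^2/2)/h})\|v\|$, which is negligible.

On the new contour, $\mathfrak n-\mathfrak n_G=O(|\zeta-\omega|)$. The exponential factor, with the weights included, has modulus
$$\exp\frac1h\Big(-\tfrac12|\zeta-\omega|^2+\theta\big[2\Re\big((\zeta-\omega)\cdot\partial_\zeta G(\zeta)\big)-G(\zeta)+G(\omega)\big]\Big)\le e^{-|\zeta-\omega|^2/4h}.$$
Schur's test gives (10) on $S'$.

Outside $S'$ we have $G=0$. Split $v=v'+v''$ with $v'=\int_S\langle v,e_\omega\rangle e_\omega\,d\mathfrak m$. If $r_0$ is less than the distance from $S$ to the complement of $S'$, claim 2 shows that $v'$ contributes negligibly. Also $\|v''\|_{H^2_h}\le C\|\langle\xi\rangle^2\mathcal Tv\|_G$, since $G=0$ off $S$.

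In the norm with $G=0$, Plancherel's theorem shows that $\mathcal T$ intertwines $hD_j$ with $\xi_j$, and each coefficient of $N$ with its value at $x$, up to $O(\sqrt h)$. The off-diagonal part of $N$ is $O(h)$. Applying this to $v''$ completes (10).

**Conclusion.** By claim 1 and Taylor's formula,
$$\mathfrak n_G=\operatorname{diag}\Big(\xi^2+V_1+\eta+O(\theta\langle\xi\rangle^2),\ \ p+\theta\nabla p\cdot\nabla G-i\theta q+O(\theta^2\langle\xi\rangle^2)\Big)+O(\sqrt h).$$
Let $z\in D$. In the second entry of $\mathfrak n_G-z$, use the imaginary part and (3) where $|p|\le c$, and the real part elsewhere. This gives $\|(\mathfrak n_G-z)^{-1}\|\le C\theta^{-1}\langle\xi\rangle^{-2}$. For small $h$, (10) then yields
$$\|\langle\xi\rangle^2\mathcal Tv\|_G\le C\theta^{-1}\|\mathcal T(N-z)v\|_G .$$
Since $A$ is relatively compact, $N-z$ has index zero. Lemma 2 follows. ∎

## Appendix B. The two corrections are necessary

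Nothing here is used in the proof of the theorem.

Let $n=1$. Take $V_1=x^2-1$ on $[-2,2]$, with $V_1\ge3$ elsewhere and $V_1$ constant for $|x|\ge3$. Near $0$, the eigenvalues and eigenfunctions of $P_1$ are those of the harmonic oscillator up to $O(h^\infty)$. Let $I=[\lambda_1,\lambda_2]$ for two consecutive eigenvalues, and let $a=h/2$. Then $m=2$ and $\tilde a=2h+O(h^\infty)$.

### B.1. The printed residue estimate fails

Take $\lambda_1=O(h)$. Let $V_2$ equal $x^2+1$ on $[-2,2]$, equal $25x^{-2}-1$ for $|x|\ge3$, and be positive in between. Let $W$ be multiplication by a real $w\in C_c^\infty(-3,3)$ equal to $1+x$ on $[-2,2]$. All the hypotheses hold, including [V] and (A), with $R_0=4$ and $\mathcal O=(-2,2)$.

For real eigenfunctions with suitable signs, parity and the Hermite recurrence give
$$\langle wu_1,wu_2\rangle=2\langle xu_1,u_2\rangle+O(h^\infty)=1+O(h).$$
Since $\tilde P_2=P_1+2$ on $\mathcal O$, we have $(\mu_1-\tilde P_2)^{-1}wu_2=-\frac12wu_2+O(h)$. Apply (8) with $j=1$, where $\psi'=u_1+O(h)$:
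$$(\mu_1-\lambda_2)\langle\psi',u_2\rangle=h^2\langle w\psi',(\mu_1-\tilde P_2)^{-1}wu_2\rangle=-\tfrac12h^2+O(h^3).$$
So $\langle\psi',u_2\rangle=h/4+O(h^2)$, while $\langle\psi',u_1\rangle=1+O(h^2)$. For $\varphi=\phi_1+\phi_2$, (7) gives
$$b_1=1+h/2+O(h^2).$$
The estimate [BM, (4.9)] would give $1+O(h^2)$. The faulty step is in [BM, §8], where the diagonalizing matrix is said to be $1+O(h^2)$; it is only $1+O(h^2/\tilde a)$.

### B.2. A fixed depth fails without (A)

Take $W=0$. Let $V^0$ be smooth and even, positive on $[-2,2]$, with negative derivative on $(0,3)$, and equal to $-1$ for $|x|\ge3$. Let $\mathcal V$ be the Fréchet space of real smooth functions supported in $[4,5]$. For small $v\in\mathcal V$, the potential $V_2=V^0+v(|x|)$ satisfies all the hypotheses, including [V], with $R_0=6$.

Put $k=\sqrt{1+z}$, and consider the solution of $P_2u=zu$ equal to $e^{ikx/h}$ for $x\ge5$. If it vanishes at $0$, then $z$ is a resonance. For $j\ge2$, let $\mathcal V_j$ be the set of $v$ for which this never happens with $|z|<1/j$ and $h<1/j$. By Hurwitz's theorem, $\mathcal V_j$ is closed.

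Suppose $\mathcal V_j$ has an interior point $v$. By density we may assume $v=0$ on $[x_0,\infty)$, with $4<x_0<5$. Fix $x_1\in(x_0,5)$ and a real $\beta\in C_c^\infty(0,1)$ with $\int\beta e^{2ix}dx\ne0$. For a large fixed $L$ and all small $h$,
$$v_h=v+h^L\beta((x-x_1)/h)\in\mathcal V_j .$$
Write $e_\pm=e^{\pm ik(x-x_1)/h}$. On $[x_0,x_1]$ we have two solutions.

- The solution vanishing at $0$ is proportional to $e_-+R(z)e_+$. Since $v\in\mathcal V_j$, $R$ is holomorphic in $|z|<1/j$. It has no zeros, because $R(z)\overline{R(\bar z)}=1$.
- The outgoing solution for $v_h$ is proportional to $e_++r(z)e_-$. By the Born series in the variable $(x-x_1)/h$, we have $|r|\asymp h^L$ on a fixed disc about $0$.

Since $v_h\in\mathcal V_j$, these solutions are independent. So $Rr$ omits the values $0$ and $1$ on a fixed disc, and $|R(0)r(0)|\to0$. By Schottky's theorem, $Rr$ is bounded on a smaller disc, uniformly in $h$.

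Now take $z=i\epsilon$ with $\epsilon>0$ small and fixed. For the solution vanishing at $0$, Green's formula shows that $\omega_0=hu'(x_0)/u(x_0)$ has negative imaginary part. Hence
$$R(i\epsilon)=e^{2ik(x_1-x_0)/h}\,\frac{ik+\omega_0}{ik-\omega_0}=O(e^{-c/h}).$$
Thus $|R(-i\epsilon)r(-i\epsilon)|\ge C^{-1}h^Le^{c/h}$, a contradiction.

By Baire's theorem, some arbitrarily small $v$ lies in no $\mathcal V_j$. For this $v$, $P_2$ has non-real resonances $z_j\to0$ along a sequence $h_j\to0$. Choose $I(h_j)=[\lambda_1,\lambda_2]$ containing $\Re z_j$. For every fixed $d>0$ and all large $j$, the box $J-i[0,d]$ contains the three resonances $\lambda_1,\lambda_2,z_j$, although $m=2$.
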